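# Linearising Cost-Register Automata: Growth, Complexity, and Undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cost register automata (CRA) extend weighted automata by allowing registers to be multiplied with each other. We study the problem of deciding whether a given CRA is equivalent to some weighted automaton, and we settle it for four standard semirings. Over the natural semiring and the max-plus semiring the problem is PSPACE-complete, and it is NL-complete for automata that do not use the zero of the semiring. In both cases the answer depends only on the growth of the function. Over the integers and over the min-plus semiring the problem is undecidable.

## 1. Introduction

Weighted automata (WA) have been the standard finite-state model for functions from words to a semiring since the work of Schützenberger [14]. Their algorithmic theory rests on linearity. For instance, equivalence over the rationals can be tested by linear algebra [3].

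Cost register automata (CRA), due to Alur et al. [1], are deterministic automata that update finitely many registers with the semiring operations. When all updates are linear they define exactly the functions of WA. Products of registers take the model beyond WA, at a high price. Over the rationals one obtains the polynomial automata of Benedikt et al., whose equivalence problem is Ackermann-complete [2]. Over a one-letter alphabet these are the polynomial recursive sequences of [4].

A CRA that multiplies registers may still compute the function of a WA. This raises the *linearisation problem*: given a CRA, decide whether some WA over the same semiring is equivalent to it. We know of no earlier algorithm or undecidability result for this problem.

In this paper we solve it for the following semirings.

| Semiring | Linearisation problem | A CRA is linearisable iff |
|---|---|---|
| $\mathbb N(+,\cdot)$ | PSPACE-complete | its values are $2^{o(n\log n)}$ on inputs of length $n$ |
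| $\mathbb N_{-\infty}(\max,+)$ | PSPACE-complete | its values are $o(n^2)$ on inputs of length $n$ |
| $\mathbb Z(+,\cdot)$ | undecidable | |
| $\mathbb N_{\infty}(\min,+)$ | undecidable | |

For the first two semirings we show that there is a single obstruction. It is a cycle that preserves an unbounded register and also multiplies it into a register that can reach the output. Without such a cycle we construct a WA. With one, the function grows too fast for any WA. It follows that a CRA over $\mathbb N$ can be tested for equivalence with a WA in elementary time. It also follows that negative or complex weights never help to linearise such a CRA.

*Related work.* The closest results characterise classes of transducers by growth. Engelfriet and Maneth did this for macro tree transducers of linear size increase [8], and there are analogous results for copyful streaming string transducers [6, 9]. Gallot et al. decide linear size-to-height increase of macro tree transducers [10], and Dartois et al. relate such transducers to bounded-visit machines [5]. The height of a tree is a max-plus quantity, so these two papers are especially close to our Section 4.

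We follow the general plan of this line of work, which is to store bounded data in the states and to pump the rest. Our obstruction is a version, for products, of the pattern that Weber and Seidl use to detect infinite ambiguity [15]. What is new is the characterisation of WA among CRA, its exact complexity, and the two undecidability results.

*Organization.* Section 2 fixes the definitions. Section 3 analyses how values flow between registers. Section 4 characterises the linearisable CRA over the natural and max-plus semirings, and Section 5 determines the complexity. Section 6 treats the integers and the min-plus semiring. Section 7 lists open questions.

## 2. Preliminaries

**Semirings and expressions.** We write $\oplus$ and $\odot$ for the operations of a commutative semiring $\mathbb S$, and $\mathbf 0$ and $\mathbf 1$ for their neutral elements. In the max-plus semiring, $\mathbf 0=-\infty$ and $\mathbf 1=0$.

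An *expression* over a finite set $X$ of registers is a finite binary tree. Its inner nodes are labelled by $\oplus$ or $\odot$, and its leaves by registers or constants. Constants are written in binary. A *substitution* $\sigma$ maps registers to expressions, and $e[\sigma]$ is the result of replacing each leaf $x$ of $e$ by $\sigma(x)$. A *valuation* $\nu:X\to\mathbb S$ extends to expressions in the obvious way.

**Cost register automata.** A CRA is a tuple $\mathcal A=(Q,\Sigma,X,\delta,q_0,\nu_0,\mu)$. The function $\delta$ assigns to each state $p$ and letter $a$ a state $p\cdot a$ and a substitution $\sigma_{p,a}$. The initial state is $q_0$, the initial valuation is $\nu_0$, and $\mu$ assigns an output expression to each state.

We extend the notation to words by $\sigma_{p,\varepsilon}(x)=x$ and
$$\sigma_{p,uw}(x)=\sigma_{p\cdot u,w}(x)[\sigma_{p,u}].$$
The valuation after reading $w$ is $\nu_w(x)=\nu_0(\sigma_{q_0,w}(x))$. The output is $[\![\mathcal A]\!](w)=\nu_w(\mu(q_0\cdot w))$.

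**Weighted automata.** A WA is a finite nondeterministic automaton with initial, transition and final weights in $\mathbb S$. The weight of a run is the $\odot$-product of its weights. The value of a word is the $\oplus$-sum of the weights of its runs. Every WA is simulated by a CRA with one register per state [1]. We call a CRA *linearisable* if its function is computed by a WA over the same semiring.

**Example 1.** Work over $\mathbb N(+,\cdot)$ with one state and two registers $y,z$, both initially $1$. The output is $y$. The letter $a$ performs $z:=z+1$. The letter $b$ performs $y:=y\cdot z\cdot z$ and $z:=1$. Registers that are not mentioned keep their values. This CRA is linearisable, because the three quantities $y$, $yz$ and $yz^2$ are updated linearly.

**Example 2.** In Example 1, let $b$ perform only $y:=y\cdot z$. The output on $a^ib^j$ is now $(i+1)^j$. This is not bounded by any exponential in $i+j$, so the CRA is not linearisable.

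From here to the end of Section 5, $\mathbb S$ is either $\mathbb N(+,\cdot)$ or $\mathbb N_{-\infty}(\max,+)$.

**Zero-free automata.** A CRA is *zero-free* if $\mathbf 0$ occurs in no update and no initial value, and each output expression either is $\mathbf 0$ or does not contain $\mathbf 0$. We remove zeros with the construction that Mazowiecki and Riveros gave for copyless CRA [13].

**Lemma 1.** *Every CRA is equivalent to a zero-free CRA with at most $|Q|\,2^{|X|}$ states. A machine with polynomial work space can print the new automaton.*

*Proof.* In both semirings, a sum is $\mathbf 0$ iff both arguments are, and a product is $\mathbf 0$ iff at least one argument is. Hence the set of registers that hold $\mathbf 0$ can be maintained in the state.

In each expression, replace these registers by $\mathbf 0$. Then simplify with $e\oplus\mathbf 0=e$, $e\odot\mathbf 0=\mathbf 0$ and the symmetric rules. An update or initial value that has become $\mathbf 0$ is replaced by $\mathbf 1$. This value is never read, since the state records the register as zero. Each new transition is computable in polynomial time. ∎

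**Selections.** A *selection* of an expression is a subtree obtained from the root by keeping both children at each $\odot$-node and exactly one child at each $\oplus$-node. Every leaf belongs to some selection. Two distinct leaves belong to a common selection iff their lowest common ancestor is a $\odot$-node.

By distributivity, the value of an expression is the $\oplus$-sum, over its selections, of the $\odot$-product of the selected leaves. Every non-zero element of $\mathbb S$ is at least $\mathbf 1$. This gives the following fact.

> (M) If all leaves of an expression have non-zero values, then its value is at least the $\odot$-product of any set of leaves that lie in a common selection.

In particular, the registers of a zero-free CRA never hold $\mathbf 0$.

## 3. Structural properties of zero-free CRA

Fix a zero-free CRA $\mathcal A$. We first describe when a register can be multiplied into another one many times. We then use this description to find the registers with unbounded values.

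### 3.1. Forks and degrees

A *node* is a pair $(p,x)\in Q\times X$. It *flows to* $(q,y)$ if, for some word $w$, we have $p\cdot w=q$ and $x$ occurs in $\sigma_{p,w}(y)$. This relation is reflexive and transitive.

A *fork* is a tuple $(r,v,y,z)$, where $r$ is a state, $v$ is a word with $r\cdot v=r$, and $y,z$ are registers, such that:

1. $z$ occurs in $\sigma_{r,v}(z)$;
2. some selection of $\sigma_{r,v}(y)$ contains two distinct leaves labelled $y$ and $z$.

We allow $y=z$. In Example 2 the word $b$ gives a fork. In Example 1 it does not, because $b$ resets $z$.

Let $Z$ be a set of nodes. A fork $(r,v,y,z)$ *leads from $Z$ to* $(q,x)$ if some node of $Z$ flows to $(r,z)$, and $(r,y)$ flows to $(q,x)$. We define $\deg_Z(p,w,x)$ as the maximum, over the selections of $\sigma_{p,w}(x)$, of the number of leaves labelled by registers $x'$ with $(p,x')\in Z$.

Let $b\ge2$ bound the number of leaves of every expression of $\mathcal A$. Put
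$$R=3\cdot\big(|Q|\,|X|^2\big)!\qquad\text{and}\qquad D_{\mathcal A}=b^R.$$

**Proposition 1.**

1. *If $(r,v,y,z)$ is a fork, then for every $i$ some selection of $\sigma_{r,v^i}(y)$ has at least $i$ leaves labelled $z$.*
2. *If $\deg_Z(p,w,x)>D_{\mathcal A}$, then some fork leads from $Z$ to $(p\cdot w,x)$.*

*Proof.* For the first claim, we show by induction that some selection has one leaf $y$ and $i$ further leaves $z$. This is clear for $i=0$. We have $\sigma_{r,v^{i+1}}(y)=\sigma_{r,v^i}(y)[\sigma_{r,v}]$. Extend the selection below the leaf $y$ by condition 2, below the $i$ leaves $z$ by condition 1, and arbitrarily elsewhere.

For the second claim, let $w=a_1\cdots a_n$ and $p_\ell=p\cdot a_1\cdots a_\ell$. The expression $\sigma_{p,w}(x)$ is built from $x$ by applying the substitutions of $a_n,\dots,a_1$ in this order. Say that the initial occurrence of $x$ has *level* $n$. Replacing an occurrence of level $\ell$ creates at most $b$ register occurrences of level $\ell-1$, which we call its children.

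Fix a selection that witnesses the degree, and mark the leaves that are counted. The marked leaves and the register occurrences above them form a tree $T$. All leaves of $T$ have level $0$, and there are more than $b^R$ of them. Therefore some path $\pi$ from the root to a leaf contains at least $R$ vertices with two or more children in $T$.

Let $\ell_1>\dots>\ell_R$ be the levels of $R$ such vertices, and let $y_1,\dots,y_R$ be their labels. For each $i$, choose a path $\pi_i$ in $T$ that leaves $\pi$ at the $i$-th of these vertices and continues to a leaf. For $i<j$, let $z_{ij}$ be the label of $\pi_i$ at level $\ell_j$.

Colour the pair $i<j$ with the triple $(p_{\ell_j},y_j,z_{ij})$. There are $c=|Q|\,|X|^2$ colours. Every colouring of the pairs of a set of size $3\cdot c!$ with $c$ colours has a monochromatic triangle. So there are $i<j<k$ with
$$p_{\ell_j}=p_{\ell_k}=:r,\qquad y_j=y_k=:y,\qquad z_{ij}=z_{ik}=z_{jk}=:z.$$

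Let $v=a_{\ell_k+1}\cdots a_{\ell_j}$, so that $r\cdot v=r$. The path $\pi_i$ has label $z$ at both levels $\ell_j$ and $\ell_k$, which gives condition 1. The paths $\pi$ and $\pi_j$ separate at an occurrence of $y$ of level $\ell_j$. At level $\ell_k$ they pass through distinct occurrences of $y$ and $z$ in the same selection, which gives condition 2.

Finally, the part of $\pi_j$ below level $\ell_k$ shows that a node of $Z$ flows to $(r,z)$. The part of $\pi$ above level $\ell_j$ shows that $(r,y)$ flows to $(p\cdot w,x)$. ∎

### 3.2. Unbounded registers

A node $(q,x)$ is *unbounded* if the set $\{\nu_w(x)\mid q_0\cdot w=q\}$ is infinite. By (M), every node to which an unbounded node flows is unbounded as well.

To recognise these nodes we turn values into degrees. We define a zero-free max-plus CRA $\hat{\mathcal A}$ with the same states and one additional register $\kappa$. This register starts at $1$ and is always updated by $\kappa:=\kappa$. A register $x\in X$ starts at $0$ if $\nu_0(x)=\mathbf 1$, and at $1$ otherwise. Each update $e$ of $\mathcal A$ is translated into $\hat e$ as follows:

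- registers are unchanged;
- the constant $\mathbf 1$ becomes $0$, and every other constant becomes $\kappa$;
- $e_1\odot e_2$ becomes $\hat e_1+\hat e_2$;
- $e_1\oplus e_2$ becomes $\max(\hat e_1,\hat e_2)$ if $\mathbb S$ is the max-plus semiring, and $\kappa+\max(\hat e_1,\hat e_2)$ if $\mathbb S$ is the natural semiring.

The outputs of $\hat{\mathcal A}$ play no role, and we set them to $0$. Let $Z_0$ consist of the nodes $(q_0,x)$ of $\hat{\mathcal A}$ such that $x$ has initial value $1$. Let $C\ge2$ bound all constants and initial values of $\mathcal A$.

**Proposition 2.** *A node $(q,x)$ of $\mathcal A$ is unbounded iff some fork of $\hat{\mathcal A}$ leads from $Z_0$ to $(q,x)$. In that case there are words $u_1,u_2,u_3$ such that, for every $i$,*
$$q_0\cdot u_1u_2^iu_3=q\qquad\text{and}\qquad \nu_{u_1u_2^iu_3}(x)\ge i.$$
*Otherwise all values of $x$ at $q$ are at most $C^{D_{\hat{\mathcal A}}}$.*

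*Proof.* Let $s$ and $h$ be the values of $x$ after a word $w$ in $\mathcal A$ and in $\hat{\mathcal A}$, respectively. We claim that
$$h+1\le s\le C^h\ \text{ in the natural semiring},\qquad h\le s\le Ch\ \text{ in the max-plus semiring}.\tag{1}$$
These bounds hold for constants and initial values. In the max-plus case both operations clearly preserve them. In the natural case this follows from
$$h_1+h_2+1\le s_1s_2\le C^{h_1+h_2},\qquad \max(h_1,h_2)+2\le s_1+s_2\le C^{1+\max(h_1,h_2)}.$$
This proves (1) by induction.

The only constant in the updates of $\hat{\mathcal A}$ is $0$. Hence $h=\deg_{Z_0}(q_0,w,x)$, computed in $\hat{\mathcal A}$. If no fork leads from $Z_0$ to $(q,x)$, then Proposition 1 gives $h\le D_{\hat{\mathcal A}}$ whenever $q_0\cdot w=q$. The stated upper bound follows from (1).

Now suppose that $(r,u_2,y,z)$ is such a fork. Let $u_1$ witness the flow from $Z_0$ to $(r,z)$, and let $u_3$ witness the flow from $(r,y)$ to $(q,x)$. We apply (M) in $\hat{\mathcal A}$. After $u_1$ we have $z\ge1$. By Proposition 1, after $u_1u_2^i$ we have $y\ge i$. Thus after $u_1u_2^iu_3$ we have $x\ge i$. By (1), the last inequality also holds in $\mathcal A$. ∎

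## 4. Linearisation over the natural and max-plus semirings

An *output node* is a node $(q,x)$ such that $x$ occurs in $\mu(q)$. We call a fork $(r,v,y,z)$ *bad* if $(r,z)$ is unbounded and $(r,y)$ flows to an output node.

To measure growth, let $\|s\|=\log_2 s$ in the natural semiring and $\|s\|=s$ in the max-plus semiring, with $\|\mathbf 0\|=0$. Put
$$\gamma_{\mathcal A}(n)=\max_{|w|\le n}\big\|[\![\mathcal A]\!](w)\big\|.$$

**Theorem 1.** *Let $\mathcal A$ be a zero-free CRA.*

1. *If $\mathcal A$ has no bad fork, then it is linearisable and $\gamma_{\mathcal A}(n)=O(n)$. An equivalent WA can be constructed in elementary time.*
2. *If $\mathcal A$ has a bad fork, then it is not linearisable. Moreover, $\gamma_{\mathcal A}(n)=\Omega(n\log n)$ in the natural semiring, and $\gamma_{\mathcal A}(n)=\Omega(n^2)$ in the max-plus semiring.*

*Proof.* A WA has $2^{O(n)}$ runs on a word of length $n$, and the weight $s$ of each run satisfies $\|s\|=O(n)$. So $\gamma_{\mathcal A}(n)=O(n)$ whenever $\mathcal A$ is linearisable.

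We start with the second claim. Let $(r,v,y,z)$ be a bad fork. Take the words $u_1,u_2,u_3$ that Proposition 2 provides for $(r,z)$. Let $u_4$ witness the flow from $(r,y)$ to an output node. Consider
$$w_i=u_1u_2^iu_3\,v^i\,u_4 .$$
After $u_1u_2^iu_3$ we have $z\ge i$. By Proposition 1 and (M), the output on $w_i$ is at least the $\odot$-product of $i$ copies of $i$. This product is $i^i$ in the natural semiring and $i^2$ in the max-plus semiring. Since $|w_i|=O(i)$, both lower bounds follow, and $\mathcal A$ is not linearisable.

For the first claim, suppose that there is no bad fork. Let $U$ be the set of unbounded nodes, and let $X_p=\{x\mid (p,x)\in U\}$. The WA will keep the registers outside $X_p$ in its state. Its weights will track finitely many products of registers from $X_p$.

*Bounded registers.* The set $U$ is closed under flow. Therefore
$$\text{if }x\notin X_{p\cdot a},\text{ then no register of }X_p\text{ occurs in }\sigma_{p,a}(x).\tag{2}$$
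For a word $w$ with $q_0\cdot w=p$, let $c_w$ be the pair consisting of $p$ and the restriction of $\nu_w$ to $X\setminus X_p$. There are finitely many such pairs. By (2), the pair $c_{wa}$ depends only on $c_w$ and $a$, and we denote it by $c_w\cdot a$.

*Relevant monomials.* A *monomial at $p$* is a multiset of registers from $X_p$, read as their $\odot$-product. The empty monomial has value $\mathbf 1$. The *$p$-part* of a selection is the multiset of its leaves that are labelled in $X_p$. We define the *relevant* monomials as the least family that satisfies two rules:

- the $p$-part of every selection of $\mu(p)$ is relevant at $p$;
- if $m$ is relevant at $p\cdot a$, then the $p$-part of every selection of $m[\sigma_{p,a}]$ is relevant at $p$.

We claim that every monomial relevant at $p$ is the $p$-part of a selection of $\mu(p\cdot w)[\sigma_{p,w}]$, for some word $w$. For the first rule take $w=\varepsilon$. For the second rule, start from a word $w$ and a selection that witness the claim for $m$ at $p\cdot a$, and apply $\sigma_{p,a}$. Extend the selection below the leaves of $m$ as the rule prescribes, and arbitrarily below the other leaves. By (2), the other leaves contribute no register of $X_p$. So $aw$ witnesses the claim.

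It follows that a relevant monomial has at most $b\,D_{\mathcal A}$ elements. Otherwise one of the at most $b$ register leaves $x$ of $\mu(p\cdot w)$ would satisfy $\deg_U(p,w,x)>D_{\mathcal A}$. Proposition 1 would then give a fork that leads from $U$ to an output node. As $U$ is closed under flow, this fork would be bad.

*The weighted automaton.* Let $q_0\cdot w=p$, and let $m$ be relevant at $p\cdot a$. Expand $m[\sigma_{p,a}]$ and $\mu(p)$ into selections, and group the selections by their $p$-parts. The remaining leaves are constants or registers whose values are recorded in $c_w$. We obtain coefficients $E$ and $F$ in $\mathbb S$ such that
$$\nu_{wa}(m)=\bigoplus_{m'}\nu_w(m')\odot E(c_w,m',a,m),\qquad [\![\mathcal A]\!](w)=\bigoplus_{m'}\nu_w(m')\odot F(c_w,m').\tag{3}$$
Here $m'$ ranges over the monomials relevant at $p$.

The states of the WA are the pairs $(c,m)$, where $m$ is relevant at the first component of $c$. Its weights are as follows, and all others are $\mathbf 0$:

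- the initial weight of $(c_\varepsilon,m)$ is $\nu_0(m)$;
- the $a$-transition from $(c,m')$ to $(c\cdot a,m)$ has weight $E(c,m',a,m)$;
- the final weight of $(c,m')$ is $F(c,m')$.

By (3) and induction on $w$, the total weight with which $w$ reaches $(c,m)$ is $\nu_w(m)$ if $c=c_w$, and $\mathbf 0$ otherwise. Hence the WA computes $[\![\mathcal A]\!]$.

The set $U$ is computable by the graph search described in Section 5. Proposition 2 bounds the entries of the pairs $c$, and $b\,D_{\mathcal A}$ bounds the size of the monomials. So both families can be computed by saturation in elementary time. ∎

Together with Lemma 1, this proves the two growth criteria stated in the introduction. Both gaps are sharp. In Example 2 we have $\gamma_{\mathcal A}(n)=\Theta(n\log n)$. The max-plus CRA in which $a$ performs $z:=z+1$ and $b$ performs $y:=y+z$, with initial values $0$ and output $y$, has $\gamma_{\mathcal A}(n)=\Theta(n^2)$.

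A WA with complex weights also has at most exponential growth. This has two consequences.

**Corollary 1.** *If a function is computed both by a CRA over $\mathbb N(+,\cdot)$ and by a WA over $\mathbb C$, then it is computed by a WA over $\mathbb N(+,\cdot)$.*

For example, the sequence $(\operatorname{Re}(3+4i)^n)^2$ consists of natural numbers and satisfies a linear recurrence. Its characteristic roots are $25$ and $(3\pm4i)^2$. They have the same modulus, and their ratios are not roots of unity. By Berstel's theorem [3], no WA over $\mathbb N$ computes this sequence. By Corollary 1, no CRA over $\mathbb N$ computes it either.

**Corollary 2.** *Equivalence of a CRA over $\mathbb N(+,\cdot)$ with a WA over $\mathbb Q$ is decidable in elementary time.*

*Proof.* Apply Lemma 1 and look for a bad fork. If there is one, then the two functions differ in growth. Otherwise construct the WA of Theorem 1, and compare the two WA by linear algebra [3]. ∎

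## 5. Complexity of linearisation

The construction above is expensive, but the decision procedure does not need to carry it out.

**Theorem 2.** *Over the natural semiring and over the max-plus semiring, the linearisation problem is NL-complete for zero-free CRA and PSPACE-complete for arbitrary CRA.*

*Proof.* Flow between nodes is reachability in a graph with $|Q|\,|X|$ vertices, so it can be tested in NL.

Next, given $r,y,z$, we test in NL whether some word $v$ makes $(r,v,y,z)$ a fork. Consider the lowest common ancestor of the two leaves in condition 2. It shows that this condition holds iff there are a factorisation $v=v_1av_2$ and registers $x_1,x_2,x_3$ such that:

- $y$ occurs in $\sigma_{r,v_1}(x_1)$, and $z$ occurs in $\sigma_{r,v_1}(x_2)$;
- $\sigma_{r\cdot v_1,a}(x_3)$ has distinct leaves labelled $x_1$ and $x_2$ whose lowest common ancestor is a $\odot$-node;
- $x_3$ occurs in $\sigma_{r\cdot v_1a,v_2}(y)$.

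We guess $v$ letter by letter. We store the current state, at most two registers for these three requirements, and one register for condition 1.

The automaton $\hat{\mathcal A}$ is computable in logarithmic space. By Proposition 2, unboundedness of a node is therefore in NL as well. Hence the existence of a bad fork is in NL. Theorem 1 and the closure of NL under complement give the first upper bound.

For an arbitrary CRA, we run this algorithm on the automaton of Lemma 1, and recompute each bit of that automaton when it is needed. The automaton has exponential size, so the algorithm uses nondeterministic polynomial space. By Savitch's theorem the problem is in PSPACE.

For PSPACE-hardness we reduce from emptiness of the intersection of deterministic finite automata $\mathcal D_1,\dots,\mathcal D_k$ [11]. We build a CRA with one state. It has a register $x_{i,s}$ for each state $s$ of each $\mathcal D_i$. This register holds $\mathbf 1$ if $\mathcal D_i$ is in state $s$, and $\mathbf 0$ otherwise. On a letter $a$, the register $x_{i,s}$ receives the $\oplus$-sum of the registers of the $a$-predecessors of $s$.

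One more register $t$ starts at $2$. A fresh letter $\#$ performs $t:=t\odot t$ and changes nothing else. The output is
$$t\odot\bigodot_{i=1}^k\ \bigoplus_{s\text{ accepting in }\mathcal D_i}x_{i,s}.$$
If the intersection is empty, then the function is constantly $\mathbf 0$. If the intersection contains $w$, then $\|[\![\mathcal A]\!](w\#^j)\|\ge2^j$, so the CRA is not linearisable.

For NL-hardness, take a single deterministic automaton and keep its state in the control of the CRA. Treat $t$ and $\#$ as before. Output $t$ in accepting states and $\mathbf 1$ elsewhere. This zero-free CRA is linearisable iff the automaton accepts no word. ∎

## 6. Undecidability over the integers and the min-plus semiring

The lower bounds on growth in Theorem 1 rest on property (M). It fails for the integers, where terms can cancel, and for the min-plus semiring, where a small term hides a large one. We show that no algorithm exists in either case.

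### 6.1. The integers

A *reset machine* has finitely many control states, counters $c_1,\dots,c_k$ that range over $\mathbb N$, and an initial configuration. Each transition increments a counter, decrements a counter, or resets a counter to $0$. A decrement is enabled only if the counter is positive. The machine is *bounded* if it has finitely many reachable configurations. Dufourd, Finkel and Schnoebelen proved that boundedness is undecidable [7]. They state this for reset Petri nets, whose transitions can be split into sequences of the instructions above without affecting boundedness.

Benedikt et al. simulate such machines with a product that vanishes after an illegal decrement [2]. We use their device and add a letter that exposes the size of the counters.

**Theorem 3.** *The linearisation problem over $\mathbb Z(+,\cdot)$ is undecidable.*

*Proof.* Given a reset machine, we build a CRA. Its letters are the transitions of the machine and a fresh letter $\#$. Its states follow the control states of the machine. A transition that does not start in the current control state leads to a sink with output $0$.

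The registers are $c_1,\dots,c_k$, initialised as in the machine, and $g$, initialised to $1$. The updates are:
$$\begin{array}{ll}
\text{increment of }c_i: & c_i:=c_i+1,\\
\text{reset of }c_i: & c_i:=0,\\
\text{decrement of }c_i: & c_i:=c_i-1,\quad g:=g\cdot c_i,\\
\text{letter }\#: & g:=g\cdot(1+c_1+\dots+c_k).
\end{array}$$
Right-hand sides refer to the old values, and $\#$ does not change the state. Outside the sink the output is $g$.

As long as the transitions read so far form a legal run, the registers $c_i$ hold the counters and $g$ is positive. The first decrement of an empty counter sets $g$ to $0$, and $g$ then remains $0$.

Suppose that the machine is bounded. Then the function is computed by a deterministic WA whose states are the reachable configurations. Each of its transitions carries the factor by which $g$ is multiplied.

Suppose that the machine is unbounded, and that some WA computes the function. Let $M$ be the transition matrix of $\#$ in this WA. For infinitely many integers $m\ge1$ there is a legal run $u$ that ends with $1+c_1+\dots+c_k=m$. For this run,
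$$[\![\mathcal A]\!](u\#^j)=g_u\,m^j\qquad\text{for all }j\ge0,$$
where $g_u\neq0$. By the Cayley–Hamilton theorem, this sequence satisfies the recurrence given by the characteristic polynomial of $M$. So $m$ is an eigenvalue of $M$. A matrix has only finitely many eigenvalues, which is a contradiction. ∎

Equivalence of CRA over $\mathbb Z$ is decidable [2]. One can therefore enumerate all WA and compare each with the given CRA. So the problem in Theorem 3 is semi-decidable, and the description length of the smallest equivalent WA has no computable bound.

### 6.2. The min-plus semiring

Krob proved that equivalence of WA over $\mathbb N_\infty(\min,+)$ is undecidable [12]. Consequently it is undecidable whether the functions $f,g$ of two such automata satisfy $f(w)\le g(w)$ for all words $w$.

**Theorem 4.** *The linearisation problem over $\mathbb N_\infty(\min,+)$ is undecidable.*

*Proof.* Let $f,g$ be given by min-plus WA over $\Sigma$, and let $\#$ and $d$ be fresh letters. Given a word $u$ over the larger alphabet, delete all letters $d$. Write the result as $w_1\#\cdots\#w_m\#w'$ with $w_1,\dots,w_m,w'\in\Sigma^*$. Define
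$$F(u)=\sum_{i=1}^m f(w_i),\qquad G(u)=\sum_{i=1}^m g(w_i).$$
Both functions are computed by WA, by the usual closure under Cauchy product and iteration, with a $d$-loop of weight $0$ added to every state.

We simulate these two WA by a CRA and add a register $t$. This register starts at $1$, and the letter $d$ performs $t:=t+t$, which is a product in the min-plus semiring. The CRA outputs
$$h(u)=\min\big(F(u),\ G(u)+2^{|u|_d}\big).$$

If $f\le g$ everywhere, then $h=F$, so the CRA is linearisable.

Otherwise fix a word $w$ with $g(w)<f(w)$. In particular $g(w)$ is finite. Suppose that a WA with $N$ states computes $h$. Let $m=2^{2N}$ and $u_j=(w\#)^md^j$. Since $m f(w)\ge m\,g(w)+m$, we have
$$h(u_j)=m\,g(w)+2^j\qquad\text{for }0\le j\le 2N.\tag{4}$$

Take a run of minimum weight on $u_N$. While reading $d^N$ it traverses a cycle of some length $\ell$ with $1\le\ell\le N$. Let $\lambda$ be the weight of this cycle, which is finite. Repeating the cycle gives $h(u_{N+\ell})\le h(u_N)+\lambda$. Removing it gives $h(u_{N-\ell})\le h(u_N)-\lambda$. Adding these inequalities and using (4), we get
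$$2^{N+\ell}+2^{N-\ell}\le2^{N+1}.$$
This is false for $\ell\ge1$. Hence the CRA is linearisable iff $f\le g$ everywhere. ∎

## 7. Conclusions and future work

Over the natural and max-plus semirings, a product of registers can be eliminated unless it makes the function grow faster than any WA. This can be detected in polynomial space, and in nondeterministic logarithmic space in the absence of zeros. Over the integers and the min-plus semiring, linearisability is undecidable.

Three questions remain. First, the non-linearisable automata in the proof of Theorem 3 all grow superexponentially. We do not know whether every CRA over $\mathbb Z$ with at most exponential growth is linearisable. Second, both undecidability proofs need several letters, so they leave the one-letter case open. Third, the size of the WA in Theorem 1 comes from a Ramsey bound, and we have not determined the optimal size.

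## References

1. R. Alur, L. D'Antoni, J. Deshmukh, M. Raghothaman, Y. Yuan. Regular functions and cost register automata. LICS 2013.
2. M. Benedikt, T. Duff, A. Sharad, J. Worrell. Polynomial automata: zeroness and applications. LICS 2017.
3. J. Berstel, C. Reutenauer. *Noncommutative Rational Series with Applications.* Cambridge University Press, 2011.
4. M. Cadilhac, F. Mazowiecki, C. Paperman, M. Pilipczuk, G. Sénizergues. On polynomial recursive sequences. ICALP 2020.
5. L. Dartois, L. T. D. Nguyễn, C. Peyrat. Tree transducers of linear size-to-height increase (and the additive conjunction of linear logic). arXiv:2605.03928, 2026.
6. G. Douéneau-Tabot, E. Filiot, P. Gastin. Register transducers are marble transducers. MFCS 2020.
7. C. Dufourd, A. Finkel, Ph. Schnoebelen. Reset nets between decidability and undecidability. ICALP 1998.
8. J. Engelfriet, S. Maneth. Macro tree translations of linear size increase are MSO definable. *SIAM Journal on Computing* 32(4), 2003.
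9. E. Filiot, P.-A. Reynier. Copyful streaming string transducers. Reachability Problems 2017.
10. P. Gallot, S. Maneth, K. Nakano, C. Peyrat. Deciding linear height and linear size-to-height increase of macro tree transducers. ICALP 2024.
11. D. Kozen. Lower bounds for natural proof systems. FOCS 1977.
12. D. Krob. The equality problem for rational series with multiplicities in the tropical semiring is undecidable. *International Journal of Algebra and Computation* 4(3), 1994.
13. F. Mazowiecki, C. Riveros. Copyless cost-register automata: structure, expressiveness, and closure properties. *Journal of Computer and System Sciences* 100, 2019.
14. M.-P. Schützenberger. On the definition of a family of automata. *Information and Control* 4, 1961.
15. A. Weber, H. Seidl. On the degree of ambiguity of finite automata. *Theoretical Computer Science* 88(2), 1991.
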